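\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fund}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Leb}{\boldsymbol m}
\newcommand{\XG}{X_\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A finite-dimensional proof of the asymptotic expansion of ergodic integrals for $\Z^d$-extensions of translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansion, due to Bruin, Fougeron, Ravotti and Terhesiu, of ergodic integrals of self-similar translation flows on $\Z^d$-covers. One finite matrix replaces the transfer operators on anisotropic Banach spaces. The argument gives all orders for every $d$, with a uniform relative error, and needs no non-coboundary hypothesis. It also supplies two terms missing from the original formula for $d=2$.
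\\[3mm] {\it Mathematics Subject Classification.} Primary 37E35, Secondary 37A40, 60F05
\\[1mm] {\it Keywords and phrases.} translation flow, $\Z^d$-extension, Markov partition, local limit theorem
\end{abstract}

\section{Introduction}\label{sec:intro}

For an ergodic flow preserving a finite measure, Birkhoff's theorem says that the ergodic integrals of a positive integrable function grow linearly, at the same rate for almost every point. If the flow is conservative and ergodic but the measure is infinite, no deterministic rate plays this role, see \cite[Theorem 2.4.2]{Aa}. In some systems the integrals are nevertheless asymptotic to a deterministic rate times an explicit oscillating factor. This was shown for horocycle flows on abelian covers in \cite{LS}, and for the infinite staircase in \cite{ADDS}.

We consider a translation flow $\phi_t$ on a $\Z^d$-cover $\XG$ of a compact translation surface, with Lebesgue measure $\Leb$. The flow is renormalized by a pseudo-Anosov lift $\Psi$ with zero average drift:
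\begin{equation}\label{eq:renorm}
\Psi\circ\phi_t=\phi_{\lambda t}\circ\Psi,\qquad 0<\lambda<1.
\end{equation}
Let $\xi:\XG\to\Z^d$ be the coordinate of the cover, let $K=\log^*T:=\lceil-\log T/\log\lambda\rceil$, and put $\xi_K=\xi(\Psi^Kx)$. The main theorem of Bruin, Fougeron, Ravotti and Terhesiu \cite[Theorems 1.1 and 3.3]{BFRT} states that, for $d=1$, compactly supported $G\in C^1(\XG)$, all $N\geq1$ and almost every $x$,
\begin{equation}\label{eq:bfrt}
\int_0^TG\circ\phi_t(x)\diff t=\frac{T\int G\diff\Leb}{\sigma\sqrt{2\pi K}}\,e^{-\frac{\xi_K^2}{2\sigma^2K}}
\left(1+\sum_{k=1}^N\frac1{K^k}\sum_{j=0}^{2k}g_{k,j}\,\xi_K^{2k-j}+O\Big(\frac1{K^{N+1}}\Big)\right)
\end{equation}
with bounded real coefficients $g_{k,j}$. They also give a second order formula for $d=2$. Their proof rests on the spectral theory of twisted transfer operators on anisotropic Banach spaces. Artigiani, Castorrini, Ravotti and Tumarkin \cite{ACRT} have since used such spaces to find the leading term for every $d$, also at points generic for Maharam measures close to $\Leb$.

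In this paper we obtain the full expansion from a finite matrix. For $d=1$ the result is the following; Theorem~\ref{thm:main} covers all $d$.

\begin{thm}\label{thm:intro}
Let $G\in C^1(\XG)$ be real and compactly supported. There are real polynomials $q_k$ of degree at most $3k/2$, whose coefficients are bounded functions of the renormalized orbit segment, such that for all $N\geq0$ and almost every $x$, as $T\to\infty$,
\[
\int_0^TG\circ\phi_t(x)\diff t=\frac{T}{\sigma\sqrt{2\pi K}}\,e^{-\frac{\xi_K^2}{2\sigma^2K}}
\left(\int_{\XG}G\diff\Leb+\sum_{k=1}^N\frac{q_k(\xi_K)}{K^k}+O\Big(\frac{(1+|\xi_K|)^{3(N+1)/2}}{K^{N+1}}\Big)\right).
\]
Moreover, $\xi_K=O(\sqrt K\log K)$ for almost every $x$.
\end{thm}

Formula \eqref{eq:bfrt}, with its remainder exactly as displayed, follows in Corollary~\ref{cor:bfrt}. Three points about the statement in \cite{BFRT} need care. First, it presupposes $\int G\diff\Leb\neq0$. Second, its coefficients are written $g_{k,j}(x)$, but they are constructed there from the renormalized segment and so depend on $T$ as well. We read \eqref{eq:bfrt} in this way, since it is false with coefficients independent of $T$. Third, the formula printed for $d=2$ omits two terms and is false in general without them, so we prove it with these terms restored. The last two points are justified in the Appendix.

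The only dynamical input to the proof is that a pseudo-Anosov map of a compact surface is mixing and has a Markov partition. There are three steps.
\begin{itemize}
\item An eigenvector of the twisted transition matrix is a step function on the cover. Comparing its jumps before and after applying $\Psi$ gives aperiodicity and non-degeneracy of the covariance in a single inequality (Lemma~\ref{lem:gap}).
\item Up to an exponentially small error, a twisted ergodic integral is a coefficient of a power of this matrix (Lemma~\ref{lem:block}). A telescoping sum then does the work of quasi-compactness.
\item After a shift of contour, all terms of the expansion come from the Taylor series of one function of one variable. Cauchy's inequality bounds their degrees, their coefficients and the remainder together.
\end{itemize}

Much of the framework is borrowed. Combining \eqref{eq:renorm} with a Markov partition and a local limit theorem is the method of \cite{LS,ADDS}; see \cite{DS} for a recent inhomogeneous version on the staircase. The Fourier decomposition is that of \cite{BFRT}, with a complex parameter as in \cite{ACRT}. Versions of our matrix appear in McMullen's Teichm\"uller polynomial \cite{Mc}, the spectral cocycle of Bufetov and Solomyak \cite{BS}, and Tumarkin's level-counting cocycle \cite{Tu}. The approximation by Markov arcs is in the spirit of Bufetov \cite{Bu}. Perturbing the leading eigenvalue is the Nagaev--Guivarc'h method \cite{GH}, and the contour shift is Cram\'er's classical tilt, see \cite{Pe}.

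Section~\ref{sec:covers} fixes the setting and studies the matrix. Section~\ref{sec:integrals} states and proves the expansion. The Appendix, on which nothing else depends, discusses the formulation in \cite{BFRT}.

\section{Abelian covers and twisted transition matrices}\label{sec:covers}

\subsection{Pseudo-Anosov lifts}

Let $X$ be a compact translation surface of area $1$, and let $Z$ be its finite set of singular and marked points. Let $p:\XG\to X\setminus Z$ be a $\Z^d$-cover, $d\geq1$. As in \cite{BFRT}, the surface $\XG$ is connected. We write the deck transformations as $x\mapsto x+n$.

Cut $X$ into finitely many convex polygons with no point of $Z$ in their interiors. A subset of $\XG$ is \emph{bounded} if it is covered by finitely many closed lifts of these polygons. By passing to a common refinement, one sees that this notion does not depend on the polygons. Compact sets are bounded. Fix a bounded measurable fundamental domain $\fund$, and let $\xi=n$ on $\fund+n$. We assume:
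\begin{itemize}
\item[(H1)] A linear pseudo-Anosov automorphism $\psi$ of $(X,Z)$ has a lift $\Psi$ to $\XG$, and the translation flow $\phi_t$ satisfies \eqref{eq:renorm}.
\item[(H2)] $\Psi(x+n)=\Psi(x)+n$ for all $n\in\Z^d$.
\item[(H3)] The Frobenius function $F$, defined by $F\circ p=\xi\circ\Psi-\xi$, satisfies $\int_XF\diff\Leb=0$.
\end{itemize}
These are the hypotheses of \cite{BFRT}, without the requirements that $d\leq2$ and that $F$ is not a coboundary. Since $\Psi$ takes polygons to polygons, it preserves boundedness, so $F$ is bounded. Put $F_k=\sum_{j<k}F\circ\psi^j$.

After an area-preserving linear change of charts, $\phi_t$ is the vertical unit speed flow, and $\Psi$ multiplies vertical lengths by $\lambda$ and horizontal lengths by $\lambda^{-1}$. The product $z\cdot z'=\sum z_jz_j'$ is bilinear. The letter $C$ denotes constants that may change from line to line.

\subsection{Markov partitions}

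We use two classical facts, see \cite{FS}, as well as \cite{AW} for the torus and \cite[Section 4.2]{FLM} for marked points. The map $\psi$ is mixing for $\Leb$. Also, there are finitely many disjoint open rectangles in $X\setminus Z$, whose closures cover $X$, such that the union $V$ of their vertical sides and the union $H$ of their horizontal sides satisfy
\begin{equation}\label{eq:markov}
\psi(V)\subset V,\qquad\psi^{-1}(H)\subset H.
\end{equation}

Choose lifts $R_1,\dots,R_L$ of the rectangles. Let $w,h\in\R^L$ be the vectors of their widths and heights, so that $w\cdot h=1$. We call the sets $R_a+n$ \emph{tiles}. Two tiles are \emph{adjacent} if their boundaries share a segment; up to deck transformations there are finitely many adjacent pairs. A \emph{crossing} is a vertical segment in a tile running from its bottom to its top, and a \emph{strip} is a subrectangle of full height in a tile.

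By \eqref{eq:markov}, the rectangle $\Psi^{-k}R_a$ avoids $p^{-1}(V)$, and its top and bottom lie over $H$. So $p^{-1}(H)$ cuts it into a stack of strips of width $\lambda^kw_a$. The image under $\Psi^{-k}$ of a crossing of $R_a$ consists of one crossing in each of these strips. For $z\in\C^d$, define the $L\times L$ \emph{twisted transition matrix} $P(z)$ by the case $k=1$ of
\begin{equation}\label{eq:P}
\big(P(z)^k\big)_{ab}=\lambda^k\sum_{n\in\Z^d}e^{iz\cdot n}\,\#\{\text{strips of $\Psi^{-k}R_a$ lying in $R_b-n$}\}.
\end{equation}
The sum is finite, and the formula for all $k$ follows by induction from (H2).

Define $F_k^0$ in the same way as $F_k$, but using the fundamental domain $\bigcup_aR_a$ (modulo a null set). The two coordinate functions differ by a bounded function, so $F_k-F_k^0$ is bounded uniformly in $k$. A strip counted in \eqref{eq:P} has area $\lambda^kw_ah_b$, and $F_k^0\circ p=n$ on it. Hence
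\begin{equation}\label{eq:char}
\int_{pR_b\,\cap\,\psi^{-k}pR_a}e^{iz\cdot F_k^0}\diff\Leb=w_a\big(P(z)^k\big)_{ab}h_b.
\end{equation}

\subsection{Spectral properties}

\begin{lemma}\label{lem:gap}
There is $c>0$ such that, for all $u\in[-\pi,\pi]^d$, every eigenvalue $\mu$ of $P(u)$ satisfies $|\mu|^2\leq1-c|u|^2$.
\end{lemma}

\begin{proof}
We may assume $|\mu|\geq(1+\lambda)/2$. Let $v$ be an eigenvector for $\mu$, and let $f$ be the function equal to $e^{iu\cdot n}v_b/h_b$ on $R_b-n$. Scale $v$ so that $\max|f|=1$. By \eqref{eq:P}, the mean of $f\circ\Psi^{-1}$ on $R_a$ is $(P(u)v)_a/h_a=\mu v_a/h_a$. Thus
\[
g=f\circ\Psi^{-1}-\mu f
\]
has mean zero on every tile. The functions $|f|$ and $|g|$ descend to $X$, and $\psi$ preserves area. So Pythagoras' theorem gives $\int_X|g|^2=(1-|\mu|^2)\int_X|f|^2$. In particular $|\mu|\leq1$. Put $\eps=\sqrt{1-|\mu|^2}$. As $|g|$ is constant on the cells of a fixed finite partition of $X$ into rectangles, $|g|\leq C\eps$.

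The functions $f$, $f\circ\Psi^{-1}$ and $g$ jump only over the finite graph $V\cup\psi(H)$, and the moduli of their jumps descend to $X$. Let $\|\cdot\|_V$ and $\|\cdot\|_H$ be the integrals of this modulus, with respect to length, over the vertical and the horizontal edges of the graph. These are seminorms. The map $\Psi$ carries the jumps of $f$ to those of $f\circ\Psi^{-1}$, so
\[
\|f\circ\Psi^{-1}\|_V=\lambda\|f\|_V,\qquad\|f\circ\Psi^{-1}\|_H=\lambda^{-1}\|f\|_H.
\]
The triangle inequality now gives
\[
(|\mu|-\lambda)\|f\|_V\leq\|g\|_V\leq C\eps,\qquad(\lambda^{-1}-1)\|f\|_H\leq\|g\|_H\leq C\eps.
\]
Hence the values of $f$ on adjacent tiles differ by at most $C\eps$.

Since $\XG$ is connected, for each $a$ and each basis vector $e_j$ of $\Z^d$ we can fix a finite chain of adjacent tiles from $R_a$ to $R_a-e_j$. Choosing $a$ with $|f|=1$ on $R_a$, we get $|e^{iu_j}-1|\leq C\eps$ for all $j$. Therefore $|u|\leq C\eps$.
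\end{proof}

\begin{lemma}\label{lem:rho}
The limit $\Sigma^2=\lim_k\frac1k\int_XF_kF_k^{T}\diff\Leb$ exists and is positive definite. There are $\delta>0$, $\theta_0\in(0,1)$ and holomorphic functions $\rho,r,\Pi$ on $\{z\in\C^d:|z|<\delta\}$ such that, uniformly on this ball,
\begin{align}
P(z)^k&=\rho(z)^k\Pi(z)+O(\theta_0^k),&\Pi(0)&=hw^T,\label{eq:decomp}\\
\rho(z)&=\exp\big(-\tfrac12z\cdot\Sigma^2z+r(z)\big),&r(z)&=O(|z|^3).\label{eq:rho}
\end{align}
Moreover, $F_k/\sqrt k$ converges in distribution to $\mathcal N(0,\Sigma^2)$, and $\xi(\Psi^kx)=O(\sqrt k\log k)$ for almost every $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:char} and mixing, $P(0)^k$ tends to the rank one matrix $hw^T$. So $1$ is a simple eigenvalue of $P(0)$, and the other eigenvalues lie in the open unit disc. A simple eigenvalue and its projection vary holomorphically with the matrix, which gives \eqref{eq:decomp} with $\rho(0)=1$. Summing \eqref{eq:char} over $a,b$,
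\begin{equation}\label{eq:mgf}
\int_Xe^{iz\cdot F_k^0}\diff\Leb=\rho(z)^k\,w^T\Pi(z)h+O(\theta_0^k),\qquad w^T\Pi(0)h=1.
\end{equation}
By Cauchy's inequality we may differentiate this at $0$. Recall that $F_k-F_k^0=O(1)$. One derivative gives $k\nabla\rho(0)=i\int F_k\diff\Leb+O(1)$, so $\nabla\rho(0)=0$ by (H3). Two derivatives then show that $\Sigma^2$ exists and equals $-\nabla^2\rho(0)$. After shrinking $\delta$ we have \eqref{eq:rho}, and Lemma~\ref{lem:gap} shows that $\Sigma^2$ is positive definite.

Taking $z=u/\sqrt k$ in \eqref{eq:mgf} gives the central limit theorem. At $z=\pm ie_j/\sqrt k$ the right side of \eqref{eq:mgf} stays bounded, so Markov's inequality gives $\Leb(|e_j\cdot F_k^0|>2\sqrt k\log k)=O(k^{-2})$. The last claim follows from the Borel--Cantelli lemma.
\end{proof}

Thus $\Sigma^2$ is the covariance matrix used in \cite{BFRT}. We let $\Sigma$ be its positive square root, written $\sigma$ if $d=1$.

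\section{Ergodic integrals via a local limit law}\label{sec:integrals}

Let $G:\XG\to\R$ be bounded, with bounded support, and H\"older continuous of exponent $\nu\in(0,1]$ in the flat metric. This includes all compactly supported $C^1$ functions, whether or not the cone points of finite angle are added to $\XG$.

Fix $B\geq\lambda^{-1}$ and a bounded open set $U\supset\fund$. Let $\cJ$ be the family of closed vertical segments in $\XG$ that start in $U$ and have length in $[B^{-1},B]$. Suppose that the orbit of $x$ is defined up to time $T$. Let $K$ be any integer with $B^{-1}\leq\lambda^KT\leq B$, for instance $K=\log^*T$. We put
\[
\xi_K=\xi(\Psi^Kx),\qquad J=\Psi^K\big(\phi_{[0,T]}(x)\big)-\xi_K\in\cJ,
\]
and call $J$ the \emph{renormalized segment}. It is determined by the point $\psi^K(px)$ and its length $|J|=\lambda^KT$. Constants below may depend on $G$, $B$ and the order of the expansion, but not on $J$.

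\subsection{Main results}

\begin{thm}\label{thm:main}
Assume (H1)--(H3), with any $d\geq1$. There are real polynomials $q_k=q_{k,J}$ on $\R^d$, of degree at most $3k/2$ and with coefficients bounded uniformly in $J$, such that for every $N\geq0$,
\begin{equation}\label{eq:main}
\int_0^TG\circ\phi_t(x)\diff t=\frac{T\,e^{-\frac{|\Sigma^{-1}\xi_K|^2}{2K}}}{(2\pi K)^{d/2}\det\Sigma}
\left(\int_{\XG}G\diff\Leb+\sum_{k=1}^N\frac{q_k(\xi_K)}{K^k}+O\Big(\frac{(1+|\xi_K|)^{3(N+1)/2}}{K^{N+1}}\Big)\right)
\end{equation}
as $T\to\infty$, uniformly over all $x$ with $|\xi_K|\leq K^{2/3}$.
\end{thm}

By Lemma~\ref{lem:rho}, almost every $x$ satisfies this condition for all large $T$, so Theorem~\ref{thm:intro} is a special case. For almost every $x$, summing up to $k=4N+4$ leaves a remainder $O(K^{-N-1})$. In the next statement, part of the remainder is instead absorbed in the coefficients.

\begin{corollary}\label{cor:bfrt}
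Suppose $\int G\diff\Leb\neq0$, and let $E=E(x,T)$ be the ergodic integral divided by the leading term of \eqref{eq:main}. The following hold for almost every $x$ as $T\to\infty$.
\begin{enumerate}
\item[I.] If $d=1$, there are bounded real functions $g_{k,j}$ of $(x,T)$ such that \eqref{eq:bfrt} holds for all $N\geq1$.
\item[II.] If $d=2$, there are a real cubic form $\kappa$, independent of $G,x,T$, and bounded functions $g_0,g_1,g_2$ of $(x,T)$, with values in $\R$, $\R^2$ and $GL(2,\R)$, such that
\[
E=1+\frac{g_0+g_1\cdot\xi_K}{K}+\frac{\xi_K\cdot g_2\xi_K+\kappa(\xi_K)}{K^2}+O\Big(\frac1{K^3}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{rmk}
In place of $g_0/K+\kappa(\xi_K)/K^2$, the formula in \cite[Theorem 3.3, II]{BFRT} has a constant multiple of $K^{-2}$. When $0<|\xi_K|\leq C\sqrt K$, both of our terms are $O(|\xi_K|/K)$. They can then be absorbed in $g_1$, which gives that formula as printed.
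\end{rmk}

\subsection{Strategy of the proof}

For $z\in\C^d$ and a vertical segment $W$, put
\[
G_z(x)=\sum_{n\in\Z^d}e^{iz\cdot n}G(x+n),\qquad S_k(W,z)=\int_WG_z\circ\Psi^{-k},
\]
where the integral is with respect to length. By (H2), $S_K(J,z)$ is a trigonometric polynomial in $z$, and the coefficient of $e^{iz\cdot n}$ is $\int_{J+n}G\circ\Psi^{-K}$. For $n=\xi_K$ this equals $\lambda^K\int_0^TG\circ\phi_t(x)\diff t$, by \eqref{eq:renorm}. Hence, for every $\eta\in\R^d$,
\begin{equation}\label{eq:fourier}
\frac1T\int_0^TG\circ\phi_t(x)\diff t=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-iz\cdot\xi_K}\,\frac{S_K(J,z)}{|J|}\diff u,\qquad z=u-i\eta.
\end{equation}
We evaluate this integral by Laplace's method, using the next proposition, which is proved in Section~\ref{sec:prop}.

\begin{prop}\label{prop:twisted}
After decreasing $\delta$, the following hold uniformly in $J\in\cJ$.
\begin{itemize}
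\item[(a)] There are $\theta\in(0,1)$ and uniformly bounded holomorphic functions $A_J$ on $\{|z|<\delta\}$ such that, on this ball,
\[
\frac{S_k(J,z)}{|J|}=\rho(z)^kA_J(z)+O(\theta^k),\qquad A_J(0)=\int_{\XG}G\diff\Leb.
\]
\item[(b)] For every $\eps>0$, $S_k(J,z)$ decays exponentially in $k$, uniformly on a complex neighbourhood of $\{u\in[-\pi,\pi]^d:|u|\geq\eps\}$.
\end{itemize}
\end{prop}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Shifting the contour.} Using $r(z)=O(|z|^3)$, fix $0<\eps<\min(\delta,1)/2$ so small that
\begin{equation}\label{eq:r}
|r(u-i\eta)|\leq\tfrac14|\Sigma u|^2+C|\eta|^3\qquad\text{for }u,\eta\in\R^d,\ |u|,|\eta|\leq\eps.
\end{equation}
Put $y=\Sigma^{-2}\xi_K$ and $\tau=K^{-1/2}$. In \eqref{eq:fourier} take $\eta=y/K=O(K^{-1/3})$. Then
\[
|e^{-iz\cdot\xi_K}|=e^{-\frac{|\Sigma^{-1}\xi_K|^2}{K}},\qquad
-iz\cdot\xi_K-\frac K2z\cdot\Sigma^2z=-\frac{|\Sigma^{-1}\xi_K|^2}{2K}-\frac K2|\Sigma u|^2.
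\]
For large $K$ we apply Proposition~\ref{prop:twisted}(b) where $|u|>\eps$. Where $|u|\leq\eps$, we apply part (a) and \eqref{eq:rho}, and substitute $u=\tau v$. This gives, for some $c>0$,
\begin{equation}\label{eq:gauss}
\frac1T\int_0^TG\circ\phi_t(x)\diff t=\frac{e^{-\frac{|\Sigma^{-1}\xi_K|^2}{2K}}}{(2\pi K)^{d/2}\det\Sigma}
\left(\int_{|v|\leq\eps/\tau}\Phi(\tau)\diff\gamma(v)+O(e^{-cK})\right).
\end{equation}
Here $\gamma$ is the probability measure on $\R^d$ with density proportional to $e^{-|\Sigma v|^2/2}$, and
\[
\Phi(s)=A_J(sv-is^2y)\exp\big(s^{-2}r(sv-is^2y)\big).
\]

\textbf{Taylor coefficients.} For the moment let $v,y\in\R^d$ be arbitrary, and put $M=C_1(1+|v|^3+|y|^{3/4})$ with a large constant $C_1\geq1$. For complex $s$ with $|s|\leq1/M$ we have $|sv-is^2y|<\delta$ and
\[
|s^{-2}r(sv-is^2y)|\leq C\big(|s||v|^3+|s|^4|y|^3\big)\leq C.
\]
So $\Phi$ is holomorphic and uniformly bounded on this disc. By Cauchy's inequality,
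\begin{equation}\label{eq:cauchy}
\Phi(s)=\sum_{n\geq0}\Phi_n(v,y)s^n,\qquad|\Phi_n(v,y)|\leq CM^n.
\end{equation}
Each $\Phi_n$ is a polynomial in $(v,y)$, and $\Phi_0=\int G\diff\Leb$. The function $\Phi$ is unchanged under $(s,v)\mapsto(-s,-v)$, so $\int\Phi_n\diff\gamma(v)=0$ for odd $n$. Define
\[
q_k(\zeta)=\operatorname{Re}\int_{\R^d}\Phi_{2k}(v,\Sigma^{-2}\zeta)\diff\gamma(v).
\]
By \eqref{eq:cauchy}, $|q_k(\zeta)|\leq C_k(1+|\zeta|)^{3k/2}$ on all of $\R^d$. Hence $q_k$ has degree at most $3k/2$, and its coefficients are bounded uniformly in $J$.

\textbf{The remainder.} Return to $y=\Sigma^{-2}\xi_K$. We claim that for all $v\in\R^d$,
\begin{equation}\label{eq:taylor}
\Big|\mathbf 1_{\{|v|\leq\eps/\tau\}}\Phi(\tau)-\sum_{n=0}^{2N+1}\Phi_n\tau^n\Big|\leq C_N(\tau M)^{2N+2}e^{|\Sigma v|^2/4}.
\end{equation}
If $\tau M\leq\eps$, then $|v|\leq M\leq\eps/\tau$, and we sum the geometric tail in \eqref{eq:cauchy}. If $\tau M>\eps$, each term on the left satisfies the bound separately. For the terms of the sum this follows from \eqref{eq:cauchy}. For the first term it follows from \eqref{eq:r}, because $K|\eta|^3\leq C$.

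The $\gamma$-integral of the right side of \eqref{eq:taylor} is $O\big(K^{-N-1}(1+|\xi_K|)^{3(N+1)/2}\big)$. Inserting this in \eqref{eq:gauss} and taking real parts proves \eqref{eq:main}.
\end{proof}

\begin{rmk}
The range $|\xi_K|>K^{2/3}$ is negligible. For $\eta=\xi_K/(|\xi_K|\sqrt K)$, Proposition~\ref{prop:twisted} and \eqref{eq:r} give $S_K(J,u-i\eta)=O(1)$. So by \eqref{eq:fourier} the ergodic integral is $O(Te^{-|\xi_K|/\sqrt K})$.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:bfrt}]
Normalize $\int G\diff\Leb=1$. By Lemma~\ref{lem:rho}, it suffices to define the coefficients when $T$ is large and $|\xi_K|\leq K^{4/7}$.

\textbf{Item I.} If $\xi_K=0$, take $g_{k,2k}=q_k(0)$ and let the other coefficients vanish. Then \eqref{eq:main} is \eqref{eq:bfrt}. If $\xi_K\neq0$, the remainder in \eqref{eq:main} for $N=1$ is $O(|\xi_K|^3/K^2)$, so it equals $g_{1,0}\xi_K^2/K$ with $g_{1,0}$ bounded. Take for $g_{1,1},g_{1,2}$ the coefficients of the affine function $q_1$, and let the others vanish. Then \eqref{eq:bfrt} holds for every $N$.

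\textbf{Item II.} Use \eqref{eq:main} with $N=2$, and let $r_3$ be the cubic part of $r$. The only term of degree $3$ in $y$ in $\Phi_4$ is $r_3(-iy)$, so the cubic part of $q_2$ is $\kappa(\zeta)=\operatorname{Re}r_3(-i\Sigma^{-2}\zeta)$. The quadratic part of $q_2$ gives $g_2$, and the affine part of $q_1+q_2/K$ gives $g_0$ and $g_1$. If $\xi_K=0$, the remainder is $O(K^{-3})$. Otherwise it is $O(|\xi_K|^{9/2}/K^3)=O(|\xi_K|/K)$, and we absorb it in $g_1$. Finally, adding a large multiple of the identity makes $g_2$ invertible, at the cost of another bounded change in $g_1$.
\end{proof}

\subsection{Reduction to the matrix and proof of Proposition~\ref{prop:twisted}}\label{sec:prop}

The definition of $S_k$ gives
\begin{equation}\label{eq:rules}
S_k(W-n,z)=e^{iz\cdot n}S_k(W,z),\qquad S_k(W,z)=\lambda^jS_{k-j}(\Psi^{-j}W,z)\quad(0\leq j\leq k).
\end{equation}
We split the $k$ iterates into three blocks. The first $\ell$ turn $J$ into a union of crossings. The last $\ell$ make the observable nearly constant in the horizontal direction. The middle block is described exactly by $P(z)$.

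\begin{lemma}\label{lem:block}
Let $J\in\cJ$ be disjoint from $p^{-1}(V)$, let $\ell\geq0$, and let $|\im z|\leq1$. There are vectors $\alpha,\beta\in\C^L$ of norm $O(e^{C\ell|\im z|})$ such that, for all $k\geq2\ell$,
\[
S_k(J,z)=\alpha^TP(z)^{k-2\ell}\beta+O\big(\lambda^{\nu\ell}e^{Ck|\im z|}\big).
\]
If $z=0$, then $\alpha\cdot h=|J|+O(\lambda^\ell)$ and $w\cdot\beta=\int_{\XG}G\diff\Leb$. The constants do not depend on $J,\ell,k,z$.
\end{lemma}

\begin{proof}
The segment $J$ passes through a bounded number of tiles, each adjacent to the next, so $\xi=O(1)$ on $J$. As $F$ is bounded, $\xi=O(1+j)$ on $\Psi^{-j}J$ and on each $\Psi^{-j}R_b$. At a point $x$, only the boundedly many $n$ with $|n+\xi(x)|\leq C$ contribute to $G_z(x)$. So on these sets $G_z$ and its H\"older constant are $O(e^{Cj|\im z|})$.

Let
\[
\beta_b=\frac1{w_b}\int_{R_b}G_z\circ\Psi^{-\ell}\diff\Leb,
\]
which is the mean of $S_\ell(W,z)$ over the crossings $W$ of $R_b$. Since $\Psi^{-\ell}$ contracts horizontal segments by $\lambda^\ell$, every such crossing satisfies
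\begin{equation}\label{eq:slide}
S_\ell(W,z)=\beta_b+O\big(\lambda^{\nu\ell}e^{C\ell|\im z|}\big).
\end{equation}

By \eqref{eq:markov}, $\Psi^{-\ell}J$ avoids $p^{-1}(V)$. Removing from it at most two end pieces of bounded length leaves a union $I$, possibly empty, of $O(\lambda^{-\ell})$ crossings. Let
\[
\alpha_a=\lambda^\ell\sum_{n\in\Z^d}e^{iz\cdot n}\,\#\{\text{crossings of $R_a-n$ in $I$}\}.
\]
The bounds on $\alpha$ and $\beta$ follow from the first paragraph. By \eqref{eq:rules},
\[
S_k(J,z)=\lambda^{k-\ell}S_\ell\big(\Psi^{-(k-2\ell)}I,z\big)+O\big(\lambda^\ell e^{Ck|\im z|}\big),
\]
where the error comes from the end pieces.

The segment $\Psi^{-(k-2\ell)}I$ consists of $O(\lambda^{-(k-\ell)})$ crossings $W$ of tiles $R_b-n$ with $n=O(1+k)$. Replace each $S_\ell(W,z)$ by $e^{iz\cdot n}\beta_b$. By \eqref{eq:rules} and \eqref{eq:slide}, this changes the main term by $O(\lambda^{\nu\ell}e^{Ck|\im z|})$. By \eqref{eq:P}, the result is $\alpha^TP(z)^{k-2\ell}\beta$.

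For $z=0$ we have $\alpha\cdot h=\lambda^\ell|I|=|J|+O(\lambda^\ell)$. Also $G_0$ descends to $X$, and $w\cdot\beta=\int_XG_0\circ\psi^{-\ell}\diff\Leb=\int_{\XG}G\diff\Leb$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
We apply Lemma~\ref{lem:block} with $\ell=\lfloor k/3\rfloor$. Any $J\in\cJ$ can be moved off $p^{-1}(V)$ by an arbitrarily small horizontal translation, and $S_k(J,z)$ is continuous under such translations. So the uniform estimates on $S_k$ below hold for all $J\in\cJ$.

\textbf{Item (b).} By Lemma~\ref{lem:gap}, the spectral radius of $P(z)$ is less than $1$ on a compact neighbourhood of the given set. On it, $P(z)^n=O(\theta_1^n)$ for some $\theta_1<1$, and so
\[
S_k(J,z)=O\big((\theta_1^{k/3}+\lambda^{\nu k/3})e^{Ck|\im z|}\big).
\]
This decays exponentially when $|\im z|$ is small enough.

\textbf{Item (a).} By \eqref{eq:decomp}, $P(z)^{n+1}-\rho(z)P(z)^n=O(\theta_0^n)$. Apply Lemma~\ref{lem:block} to $k$ and $k+1$ with the same $\ell$, hence with the same $\alpha$ and $\beta$. We get
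\[
S_{k+1}(J,z)-\rho(z)S_k(J,z)=O\big((\theta_0^{k/3}+\lambda^{\nu k/3})e^{Ck|\im z|}\big).
\]
Fix $\theta$ with $\max(\theta_0,\lambda^\nu)^{1/3}<\theta<1$. Decrease $\delta$ so that, for $|z|<\delta$, the right side is $O(\theta^k)$ and $|\rho(z)|\geq\sqrt\theta$. Consecutive terms of the sequence $\rho(z)^{-k}S_k(J,z)/|J|$ then differ by $O(\theta^k|\rho(z)|^{-k})$, and its term with $k=0$ is uniformly bounded. So the sequence converges uniformly to a uniformly bounded holomorphic function $A_J$, with error $O(\theta^k|\rho(z)|^{-k})$. Multiplying by $\rho(z)^k$ gives the required formula.

Finally, at $z=0$, Lemma~\ref{lem:block} and \eqref{eq:decomp} give
\[
S_k(J,0)=(\alpha\cdot h)(w\cdot\beta)+o(1)=|J|\int_{\XG}G\diff\Leb+o(1),
\]
which identifies $A_J(0)$.
\end{proof}

\appendix
\section{On the formulation of the expansion}

Let $\int G\diff\Leb=1$, $K=\log^*T$ and $s_K=\xi_K/\sqrt K$. For almost every $x$, every point of $\R^d$ is a limit point of $(s_K)$. Indeed, the event that a given closed ball contains a limit point descends to a $\psi$-invariant subset of $X$. It has positive measure by the central limit theorem, and so full measure by ergodicity.

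\medskip
\noindent\textbf{The coefficients must depend on $T$.} Let $d=1$ and let $x$ be as above. Suppose that \eqref{eq:bfrt} holds for $N=1$ with $g_{1,j}$ independent of $T$, and put $\varphi(s)=(1+g_{1,0}s^2)e^{-s^2/(2\sigma^2)}$. The ergodic integral is continuous at $T=\lambda^{-K}$, where $\log^*T$ jumps from $K$ to $K+1$. While $s_K$ stays in a bounded set, we have $s_{K+1}-s_K=F(\psi^Kpx)/\sqrt K+O(1/K)$, and equating the two expansions gives
\[
\varphi'(s_K)\,F(\psi^Kpx)=O(K^{-1/2}).
\]
Choose $0<a<b$ such that $\varphi'$ has no zero in $[a,b]$. For large $K$ with $s_K\in[a,b]$, the integer $F(\psi^Kpx)$ must vanish, so $s_{K+1}<s_K$. Since $s_{K+1}-s_K\to0$, the sequence crosses $[a,b]$ upwards only finitely often. This contradicts the choice of $x$.

\medskip
\noindent\textbf{The term $g_0/K$ is needed for $d=2$.} Without it we would have $E=1+O(K^{-2})$ whenever $\xi_K=0$. The ergodic integral of $G(\cdot+n)$ at $x$ is that of $G$ at $x+n$. So Theorem~\ref{thm:main} shows that for the observable $G(\cdot+n)$, at times with $\xi_K=0$,
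\[
E=1+\frac{q_1(n)-\frac12|\Sigma^{-1}n|^2}{K}+O(K^{-2}),
\]
where $q_1$ is the polynomial associated with $G$. Since $q_1$ is affine with bounded coefficients, a fixed large $n$ makes the numerator at most $-1$ for all $J$. Finally, $\xi_K=0$ infinitely often for almost every $x\in\fund$. This follows from the theorem of Conze \cite{Co} and Schmidt \cite{Sch}: a $\Z^2$-valued cocycle over an ergodic probability-preserving map is recurrent if it satisfies the central limit theorem.

\medskip
\noindent\textbf{The cubic term is needed whenever $\kappa\neq0$.} Along times with $s_K\to s$, Corollary~\ref{cor:bfrt} gives $\sqrt K(E-1)=\kappa(s)+O(|s|)+o(1)$. A formula with bounded coefficients and no cubic term would give $O(|s|)+o(1)$. These are incompatible for large $s$ on a ray where $\kappa$ does not vanish.

\end{document}
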